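\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\title[The genus bound for Fano threefolds]
{A short proof of the genus bound for Fano threefolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

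\begin{document}

\begin{abstract}
We give a short proof of a theorem of Tanaka on smooth threefolds in positive characteristic whose anti-canonical divisor is very ample and generates the Picard group: the genus is at most $12$ and differs from $11$, and no blowup with smooth centre a point or a curve is Fano. The main step is a direct proof that such a threefold of genus at least $10$ has unobstructed deformations. We use no flops, no lines or conics on the threefold, and no classification of Fano threefolds of index one, not even in characteristic zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In characteristic zero, the genus of a Fano threefold with Picard number and index one was bounded by Iskovskikh \cite{Isk78}, using the existence of lines established by Shokurov \cite{Sho79}; see also \cite{Tak89}. The problem in positive characteristic was taken up by Shepherd-Barron \cite{SB97} and settled by Tanaka \cite[Theorem 1.1]{TanII}. This paper gives a new proof of Tanaka's theorem.

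\begin{thm}[Theorem \ref{t-genus}, Theorem \ref{t-blowup}]\label{t-main}
Let $X$ be a smooth projective threefold over an algebraically closed field $k$ of characteristic $p>0$. Suppose that $-K_X$ is very ample and generates $\Pic X$, and write $(-K_X)^3=2g-2$. Then:
\begin{enumerate}
\item $3\leq g\leq 12$.
\item $g\neq 11$.
\item If $Y\to X$ is the blowup of a point or a smooth curve, then $-K_Y$ is not ample.
\end{enumerate}
\end{thm}

The proof in \cite{TanII} classifies the two-ray games that start from a point, a line and a conic. It obtains (2) by lifting a flop to the ring $W(k)$ of Witt vectors and quoting the classification in characteristic zero, and it obtains (3) by a long study of Diophantine equations. Kawakami and Tanaka \cite{KT} later proved that $H^2(X,T_X)=0$ and that $X$ lifts to $W(k)$, but their proof rests on Theorem \ref{t-main} and on the same two-ray games. We reverse the order: the vanishing comes first, for $g\geq 10$, and the theorem is deduced from it.

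\subsection{Description of the proof}

\textbf{Theorem \ref{t-main}(1)(2)}:
The obstruction space $H^2(X,T_X)$ is dual to $H^1(X,\Omega^1_X(-1))$. Regard a class $\alpha$ in the latter group as a class of degree $-1$ on the affine cone over $X\subset\P^{g+1}$. By Euler's formula, $\alpha$ is determined by $d\alpha$. The Cartier operator shows that $d(s\alpha)=0$ for every linear form $s$, and this forces $d\alpha$ to come from a quadric containing the dual variety of $X$. A dimension count shows that there is no such quadric when $g\geq 10$. Hence $X$ lifts to characteristic zero (Section \ref{s-lift}).

At this point one could quote Iskovskikh's theorem. Instead, we include a short proof along the lines of Mukai's (Section \ref{s-genus}). A hyperplane section $S$ of $X$ satisfies $H^1(S,\Omega^1_S(1))\neq 0$, and over $\CC$ it deforms with $X$ to a general polarised K3 surface of genus $g$. We exhibit a single K3 surface with polarisations of genus $11$ and of every genus $\geq 13$ for which this group vanishes.

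\medskip

\textbf{Theorem \ref{t-main}(3)}:
Suppose that $Y$ is Fano. The identity $-K_Y\cdot c_2(Y)=24$ and the bound $(-K_X)^3\leq 22$ give $A\cdot c_2(Y)>18$ for every nonzero nef divisor class $A$, and $D\cdot c_2(Y)>0$ for every prime divisor $D$ that is not exceptional over $X$. These inequalities force the second contraction of $Y$ to be the blowup of a curve, and their precise forms reduce that case to one impossible equation (Section \ref{s-blowup}).

\begin{rem}
The results that we quote are standard facts and those listed in Section \ref{s-prelim}. None of them depends on \cite{TanII}. The following ideas are borrowed.
\begin{enumerate}
\item Lifting to $W(k)$ is the method of \cite{TanII} for $g=11$. Deducing a vanishing theorem from the vanishing of a de Rham differential is in the spirit of \cite{EV92}, and Lemma \ref{l-Cartier} is a standard use of the Cartier operator. Proposition \ref{p-no-quadric} uses Wahl's Gaussian map and the dimension count behind the Castelnuovo--de Franchis inequality.
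\item The strategy of Section \ref{s-genus} is due to Mukai \cite{Muk92}, and its infinitesimal form to Beauville \cite{Bea04}. The statements of that section are known: see \cite{MM83a}, \cite{Muk92}, \cite[Section 5]{Bea04}, and, for other proofs, \cite{CLM93}, \cite{Tot} and \cite{Muk26}. The use of an elliptic curve on an intersection of three quadrics goes back to Mori and Mukai, and Totaro \cite{Tot} propagates the vanishing by restricting to curves. The particular lattice chosen here lets us treat all genera at once.
\item Playing $-K_Y\cdot c_2(Y)=24$ against the two contractions of $Y$ is a technique of Mori and Mukai \cite{MM83b}.
\end{enumerate}
\end{rem}

\section{Preliminaries}\label{s-prelim}

\subsection{Notation}

\begin{enumerate}
\item Varieties are integral and defined over an algebraically closed field $k$. The characteristic is arbitrary unless it is specified. The dual of a vector space or a vector bundle is denoted by $(-)^*$.
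\item A \emph{Fano threefold} is a smooth projective threefold $X$ with $-K_X$ ample. In this paper, $X$ is called \emph{prime} if $-K_X$ is very ample and generates $\Pic X$. Its \emph{genus} $g$ is given by $(-K_X)^3=2g-2$.
\item For a prime Fano threefold $X$, we put $\MO_X(1):=\omega_X^{-1}$ and $V:=H^0(X,\MO_X(1))$.
\end{enumerate}

\subsection{Fano threefolds}

\begin{thm}\label{t-known}
Every Fano threefold $X$ has the following properties.
\begin{enumerate}
\item $H^i(X,\MO_X)=0$ for $i>0$. Hence $-K_X\cdot c_2(X)=24$ by Riemann--Roch.
\item The $\ell$-adic Betti number $b_2(X)$ equals the Picard number $\rho(X)$.
\item If $\Pic X=\Z M$ and $-K_X\sim rM$ with $r\geq 2$, then either $r=2$ and $M^3\leq 5$, or $(r,M^3)\in\{(3,2),(4,1)\}$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), see \cite{SB97} and \cite[Corollary 3.7]{Kaw21} (cf.\ \cite[Theorem 2.4]{TanI}). Since Fano varieties are rationally chain connected, (2) is a case of \cite[Theorem 1.2]{GJ18}. For (3), see \cite{Meg98} (cf.\ \cite[Theorems 2.18 and 2.23]{TanI}).
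\end{proof}

\begin{lem}\label{l-basic}
Let $X$ be a prime Fano threefold of genus $g$ and let $S\in|-K_X|$ be smooth. Then $S$ is a K3 surface, $H^1(S,\MO_S(\pm1))=0$, $H^1(X,\MO_X(1))=0$, $\dim V=g+2$, and $g\geq 3$.
\end{lem}

\begin{proof}
We have $K_S\sim 0$ by adjunction, and $H^1(\MO_S)=0$ because $H^1(\MO_X)=H^2(\omega_X)=0$. A smooth hyperplane section $C$ of $S$ is connected, so $H^1(\MO_S(-1))=0$. By duality $H^1(\MO_S(1))=0$, and hence $H^1(\MO_X(1))=0$. The curve $C$ has genus $g$ and $\omega_C=\MO_C(1)$ is very ample. Thus $g\geq 3$ and $\dim V=2+h^0(\omega_C)=g+2$.
\end{proof}

\subsection{Extremal rays}

\begin{thm}[{\cite[Theorem 1.1]{Kol91}}]\label{t-Kollar}
Let $Y$ be a Fano threefold with $\rho(Y)\geq 2$. Each extremal ray of $\NE(Y)$ has a contraction $\tau\colon Y\to W$ onto a normal projective variety, with $\tau_*\MO_Y=\MO_W$, of one of the following types.
\begin{itemize}
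\item Type $C$: $W$ is a smooth surface and $\tau$ is a flat conic bundle.
\item Type $D$: $W$ is a smooth curve.
\item Type $E_1$: $W$ is smooth and $\tau$ is the blowup of a smooth curve.
\item Types $E_2$--$E_5$: $\tau$ is birational and contracts a prime divisor $D$ to a point. The pair $(D,\MO_D(D))$ is $(\P^2,\MO(-1))$, $(Q,\MO_Q(-1))$ for a quadric surface $Q\subset \P^3$, or $(\P^2,\MO(-2))$.
\end{itemize}
\end{thm}

\subsection{K3 surfaces}

\begin{thm}\label{t-K3}
We work over $\CC$.
\begin{enumerate}
\item Let $N$ be an even lattice of signature $(1,\rho-1)$ with $\rho\leq 10$, and let $h\in N$ satisfy $h^2>0$. Then $N$ is the Picard lattice of a projective K3 surface on which $h$ is nef.
\item Let $E$ be a primitive nef class with $E^2=0$ on a K3 surface $S$. Then $|E|$ is a base point free pencil whose general member is an elliptic curve, and $H^1(S,\MO_S(E))=0$.
\item Let $h$ be a primitive ample class with $h^2=8$ on a K3 surface $S$. If no class $\delta$ satisfies $\delta^2=0$ and $1\leq h\cdot\delta\leq 3$, then $|h|$ embeds $S$ in $\P^5$ as a complete intersection of three quadrics.
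\item The moduli space of K3 surfaces with a primitive ample class of square $2g-2$ is irreducible. Its local deformation spaces are smooth of dimension $19$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), see \cite[Corollary 2.9]{Mor84}; one makes $h$ nef by a sign change and reflections \cite[Chapter 8]{Huy16}. For (2) and (3), see \cite{SD74}, in particular Theorems 5.2 and 7.2. For (4), see \cite[Chapters 5 and 6]{Huy16}.
\end{proof}

\section{Lifting to characteristic zero}\label{s-lift}

Throughout this section, $X$ is a prime Fano threefold of genus $g$. The goal is to lift $X$ to $W(k)$ when $g\geq 10$.

\subsection{Differential forms on the cone}

Let $\widehat X\subset V^*\setminus\{0\}$ be the punctured affine cone over $X\subset\P^{g+1}$. Let $\cP^i(m)$ be the sheaf on $X$ of $i$-forms on $\widehat X$ that are homogeneous of degree $m$. Then $\cP^1:=\cP^1(0)$ is locally free of rank $4$, and $\cP^i(m)=(\bigwedge^i\cP^1)\otimes\MO_X(m)$. Write $\iota$ for contraction with the Euler vector field. Locally on $X$, the cone is a product with $\mathbb G_m$, so we have exact sequences
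\begin{equation}\label{e-Euler}
0\to\Omega^i_X(m)\to\cP^i(m)\xrightarrow{\ \iota\ }\Omega^{i-1}_X(m)\to 0.
\end{equation}
The exterior derivative is a $k$-linear map of sheaves $d\colon\cP^i(m)\to\cP^{i+1}(m)$, and
\begin{equation}\label{e-Cartan}
\iota d+d\iota=m\qquad\text{on }\cP^i(m).
\end{equation}

The map $V\otimes\MO_X\to\cP^1(1)$, $s\mapsto ds$, is surjective. Its dual is a subbundle
\[
\cU:=\cP^1(1)^*\subset V^*\otimes\MO_X
\]
whose fibre $\cU_x$ is the affine cone over the embedded tangent space at $x$. The annihilator $\cU_x^\perp\subset V$ has codimension $4$ and consists of the equations of the hyperplanes tangent to $X$ at $x$. Dualising \eqref{e-Euler} for $i=m=1$ gives
\begin{equation}\label{e-U}
0\to\MO_X(-1)\to\cU\to T_X(-1)\to 0,
\end{equation}
where $\MO_X(-1)\subset V^*\otimes\MO_X$ is the tautological subbundle. Note that $T_X(-1)\simeq\Omega^2_X$.

\begin{lem}\label{l-2forms}
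$H^0(X,\cU)=H^0(X,\Omega^2_X)=0$.
\end{lem}

\begin{proof}
The two groups are isomorphic by \eqref{e-U}, since $H^0(\omega_X)=H^1(\omega_X)=0$. A nonzero section of $\cU$ is a constant vector $v\in V^*$. Its image in $T_X(-1)$ can vanish only at the point $[v]$, so $c_3(T_X(-1))\geq 0$. However, $c_3(X)=\sum(-1)^ib_i(X)\leq 2+2b_2(X)=4$ by Theorem \ref{t-known}(2), and hence
\[
c_3(T_X(-1))=c_3(X)+K_X\cdot c_2(X)\leq 4-24<0. \qedhere
\]
\end{proof}

\begin{lem}\label{l-Cartier}
Assume that $k$ has characteristic $p>0$.
\begin{enumerate}
\item $H^0(X,\Omega^1_X)=0$.
\item The map $d\colon H^1(X,\Omega^1_X)\to H^1(X,\Omega^2_X)$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be the absolute Frobenius, and let $B^i\subset Z^i\subset F_*\Omega^i_X$ be the sheaves of exact and of closed forms. With $\mathsf C$ the Cartier operator, the sequences
\begin{gather*}
0\to\MO_X\to F_*\MO_X\to B^1\to 0,\qquad
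0\to B^1\to Z^1\xrightarrow{\mathsf C}\Omega^1_X\to 0,\\
0\to Z^1\to F_*\Omega^1_X\to B^2\to 0
\end{gather*}
are exact. By the first one and Theorem \ref{t-known}(1), all cohomology groups of $B^1$ vanish. By the second, $\mathsf C\colon H^i(Z^1)\to H^i(\Omega^1_X)$ is bijective for all $i$. Lemma \ref{l-2forms} gives $H^0(B^2)=0$.

(1) The third sequence shows that $H^0(Z^1)=H^0(\Omega^1_X)$. Thus $\mathsf C$ is a $p^{-1}$-linear bijection of this space. If the space is nonzero, then $\mathsf C$ fixes a nonzero form, and by Cartier's theorem this form is $df/f$ for a rational function $f$. As $df/f$ has no poles, the divisor of $f$ is divisible by $p$. Since $\Pic X$ is torsion-free, $f$ is a $p$-th power. Then $df/f=0$, a contradiction.

(2) The third sequence shows that $H^1(Z^1)\to H^1(F_*\Omega^1_X)$ is injective. Both spaces have dimension $h^1(\Omega^1_X)$, so the map is bijective. Thus every class in $H^1(\Omega^1_X)$ is represented by a cocycle of closed forms.
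\end{proof}

\subsection{Quadrics containing the dual variety}

\begin{prop}\label{p-no-quadric}
Assume that $k$ has characteristic $p>0$ and that $g\geq 10$. If a quadratic form $q\in\Sym^2(V^*)$ vanishes on $\cU_x^\perp$ for every $x\in X$, then $q=0$.
\end{prop}

\begin{proof}
Put $n:=\dim V\geq 12$ and consider the Gaussian map
\[
\gamma\colon{\textstyle\bigwedge^2}V\to H^0(X,\Omega^1_X(2)),\qquad
s\wedge t\mapsto\iota(ds\wedge dt)=s\,dt-t\,ds=s^2\,d(t/s).
\]
Linearly independent sections $s,t$ define distinct prime divisors, because $\MO_X(1)$ generates $\Pic X$. Hence $t/s$ is not a $p$-th power, and
\begin{equation}\label{e-Gauss}
\gamma(s\wedge t)\neq 0\qquad\text{whenever }s\wedge t\neq 0.
\end{equation}

Suppose that $q\neq 0$. In every characteristic, there are coordinates on $V$ in which
\[
q=z_1z_2+\cdots+z_{r-1}z_r\qquad\text{or}\qquad q=z_1z_2+\cdots+z_{r-2}z_{r-1}+z_r^2.
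\]
Put $V_0:=\{z_1=\cdots=z_r=0\}$. A subspace of $V/V_0$ on which $q$ vanishes has dimension at most $r/2$. Let $e$ be the generic rank of $V_0\otimes\MO_X\to\cP^1(1)$. For general $x$, the image of $\cU_x^\perp$ in $V/V_0$ has dimension $(n-4)-(n-r-e)=r+e-4$. Therefore
\[
r\leq 8-2e.
\]
In particular $\dim V_0\geq 4$, so \eqref{e-Gauss} gives $e\geq 2$.

If $r\leq 2$, then $q$ is a product of two linear forms, and each $\cU_x$ contains one of them. Since $X$ is irreducible, one of them lies in all the $\cU_x$, contrary to Lemma \ref{l-2forms}. Thus $r\geq 3$, and we conclude that $e=2$ and $r\leq 4$.

As $e=2$, the sections in $\gamma(\bigwedge^2V_0)$ generate a subsheaf of $\Omega^1_X(2)$ of rank one. Its double dual is an invertible subsheaf $\MO_X(a)\subset\Omega^1_X(2)$, and $a\leq 1$ by Lemma \ref{l-Cartier}(1). So the kernel of $\gamma$ on $\bigwedge^2V_0$ has codimension at most $h^0(\MO_X(a))\leq n$. The cone of decomposable vectors in $\bigwedge^2V_0$ has dimension
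\[
2\dim V_0-3\geq 2n-11>n.
\]
It therefore meets the kernel in a nonzero vector, which contradicts \eqref{e-Gauss}.
\end{proof}

\subsection{Vanishing of the obstruction space}

\begin{thm}\label{t-vanishing}
Assume that $k$ has characteristic $p>0$ and that $g\geq 10$. Then $H^2(X,T_X)=0$.
\end{thm}

\begin{proof}
By Serre duality, we must show that $H^1(X,\Omega^1_X(-1))=0$. Consider the $\MO_X$-linear map
\[
\varphi\colon\cP^2(-1)\to V^*\otimes\cP^3(0),\qquad\eta\mapsto(s\mapsto ds\wedge\eta).
\]
We have $\cP^4(1)\simeq\omega_X(1)\simeq\MO_X$ by \eqref{e-Euler}. The wedge product therefore identifies $\cP^3(0)$ with $\cU$, and $\cP^2(-1)$ with $\bigwedge^2\cU$. Up to sign, $\varphi$ becomes
\[
{\textstyle\bigwedge^2}\cU\to V^*\otimes\cU,\qquad u\wedge u'\mapsto u\otimes u'-u'\otimes u.
\]
Let $\cQ$ be the image of the multiplication map $V^*\otimes\cU\to\Sym^2(V^*)\otimes\MO_X$. Extending a local basis of $\cU$ to one of $V^*\otimes\MO_X$, we see that
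\[
0\to{\textstyle\bigwedge^2}\cU\xrightarrow{\ \varphi\ }V^*\otimes\cU\to\cQ\to 0
\]
is exact, also when $p=2$. A global section of $\cQ$ is a quadratic form on $V$ that vanishes on every $\cU_x^\perp$. Thus $H^0(\cQ)=0$ by Proposition \ref{p-no-quadric}, and $\varphi$ is injective on $H^1$. The map $\iota\colon H^1(\cP^3(0))\to H^1(\Omega^2_X)$ is injective as well, by \eqref{e-Euler} and $H^1(\omega_X)=0$.

For a local section $\alpha$ of $\Omega^1_X(-1)\subset\cP^1(-1)$, we have $\iota\alpha=0$. Hence \eqref{e-Cartan} gives
\[
\iota\,d\alpha=-\alpha,\qquad
\iota(ds\wedge d\alpha)=s\,d\alpha+ds\wedge\alpha=d(s\alpha)\qquad(s\in V).
\]
These are identities between maps of sheaves, so they also hold for a class $\alpha\in H^1(\Omega^1_X(-1))$. For such a class, $s\alpha\in H^1(\Omega^1_X)$, and thus $d(s\alpha)=0$ for all $s$ by Lemma \ref{l-Cartier}(2). The two injectivity statements give $d\alpha=0$ in $H^1(\cP^2(-1))$. Therefore $\alpha=-\iota\,d\alpha=0$.
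\end{proof}

\begin{cor}\label{c-lift}
If a prime Fano threefold of genus $g\geq 10$ exists in characteristic $p>0$, then one of the same genus exists over $\CC$.
\end{cor}

\begin{proof}
Since $H^2(T_X)=H^2(\MO_X)=0$, the threefold $X$ lifts to a smooth projective $W(k)$-scheme $\mathcal X$ \cite[Expos\'e III, Th\'eor\`eme 7.3]{SGA1}. Let $X_0$ be its geometric generic fibre. As $H^1(\MO_X(1))=0$, the anti-canonical embedding lifts too. So $-K_{X_0}$ is very ample of degree $2g-2$. Moreover $b_2(X_0)=b_2(X)=1$, and hence $\Pic X_0\simeq\Z$, because $X_0$ is a Fano variety in characteristic zero.

Write $-K_{X_0}\sim rM$ with $r>0$. This relation is defined over the fraction field of a discrete valuation ring $R$ finite over $W(k)$. It extends to $\mathcal X_R$, which is regular and whose special fibre is a principal prime divisor. Restricting to $X$ gives $r=1$. Thus $X_0$ is prime, and the Lefschetz principle finishes the proof.
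\end{proof}

\section{Non-existence of the cases $g=11$ and $g\geq 13$}\label{s-genus}

In this section we compare the group $H^1(S,\Omega^1_S(L))$ for a general polarised K3 surface $(S,L)$ with the same group for a hyperplane section of a prime Fano threefold.

\subsection{A K3 surface of Picard number five}

\begin{prop}\label{p-K3}
Let $g=11$ or $g\geq 13$. There are a complex K3 surface $S$ and a primitive ample class $L$ on $S$ with $L^2=2g-2$ and $H^1(S,\Omega^1_S(L))=0$.
\end{prop}

\begin{proof}
Put $(a_1,a_2,a_3):=(3,3,4)$. Take the even lattice with basis $h,E,R_1,R_2,R_3$ and
\[
h^2=8,\qquad h\cdot E=6,\qquad h\cdot R_i=a_i,\qquad R_i^2=-2,
\]
all other products of basis vectors being zero. Its signature is $(1,4)$. By Theorem \ref{t-K3}(1), it is the Picard lattice of a K3 surface $S$ on which $h$ is nef. We call $h\cdot\delta$ the degree of a class $\delta$.

\medskip
\noindent\textbf{Step 1.} \emph{The class $h$ embeds $S$ as a complete intersection of three quadrics, $|E|$ is an elliptic pencil, each $R_i$ is the class of a smooth rational curve, and $H^j(\MO_S(h-E))=0$ for all $j$.}

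Let $\delta=xh+yE+\sum z_iR_i$ be a nonzero class with $\delta^2\geq-2$ and $h\cdot\delta\geq 0$, for instance the class of a curve. Then
\[
\delta^2-2x(h\cdot\delta)+8x^2=(\delta-xh)^2=-2\sum z_i^2\leq 0.
\]
This forces $x\geq 0$, so $E\cdot\delta=6x\geq 0$ and $E$ is nef. If $x\geq 1$, then $h\cdot\delta\geq 4x+\delta^2/(2x)$, which is at least $3$, and at least $4$ when $\delta^2\geq 0$. If $x=0$, then either $\delta=yE$, of degree $6y$, or $\delta=yE\pm R_i$, of square $-2$ and degree $6y\pm a_i$. It follows that no class of square $0$ has degree $1$, $2$ or $3$, and that the only such $\delta$ of degree at most $2$ is $E-R_3$, which has degree $2$.

In particular $h$ is ample, and Theorem \ref{t-K3}(2)(3) applies. Each $R_i$ is effective by Riemann--Roch. It is a prime divisor, because all curves have degree at least $2$ and $R_3\neq 2(E-R_3)$. Having square $-2$, it is a smooth rational curve. The class $h-E$ has degree $2$ and differs from $E-R_3$, so neither $h-E$ nor $E-h$ is effective. Finally, $(h-E)^2=-4$ gives $\chi(\MO_S(h-E))=0$, so $H^1(\MO_S(h-E))$ vanishes too.

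\medskip
\noindent\textbf{Step 2.} \emph{$H^1(\Omega^1_S(h+E))=0$.}

The pencil $|E|$, the Euler sequence and the conormal sequence give exact sequences
\begin{gather*}
0\to\MO_S(h-E)\to H^0(E)\otimes\MO_S(h)\to\MO_S(h+E)\to 0,\\
0\to\Omega^1_{\P^5}|_S(h+E)\to H^0(h)\otimes\MO_S(E)\to\MO_S(h+E)\to 0,\\
0\to\MO_S(E-h)^{\oplus 3}\to\Omega^1_{\P^5}|_S(h+E)\to\Omega^1_S(h+E)\to 0.
\end{gather*}
By the first one and Step 1, $H^0(E)\otimes H^0(h)\to H^0(h+E)$ is surjective. Since $H^1(\MO_S(E))=0$, the second gives $H^1(\Omega^1_{\P^5}|_S(h+E))=0$. We conclude by the third, as $H^2(\MO_S(E-h))=H^0(\MO_S(h-E))^*=0$.

\medskip
\noindent\textbf{Step 3.} \emph{If $n\geq 1$, $I\subset\{1,2,3\}$ and $L=h+nE+\sum_{i\in I}R_i$, then $H^1(\Omega^1_S(L))=0$.}

Let $M$ be a divisor and $C$ a smooth curve on $S$. By the conormal sequence, $\Omega^1_S(M+C)|_C$ is an extension of $\omega_C^{\otimes2}(M)$ by $\MO_C(M)$. Its first cohomology vanishes if $C$ is elliptic and $M\cdot C>0$, or if $C$ is rational and $M\cdot C\geq 3$. In both cases $H^1(\Omega^1_S(M))=0$ implies $H^1(\Omega^1_S(M+C))=0$. Start from $M=h+E$ and add the remaining curves one at a time. At each stage $M\cdot C$ equals $6$ or $a_i$, so Step 3 follows.

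\medskip
Each $L$ in Step 3 is primitive. It is ample, because $L^2>0$, $L\cdot R_i=a_i-2>0$ for $i\in I$, and $L\cdot C\geq h\cdot C>0$ for every other curve $C$. Its genus is
\[
\tfrac12L^2+1=5+6n+\sum_{i\in I}(a_i-1).
\]
The last sum takes the values $0,2,3,4,5,7$. So we obtain the genera $11,13,14,15,16,18$ plus arbitrary non-negative multiples of $6$, that is, $11$ and all integers $\geq 13$.
\end{proof}

\subsection{Hyperplane sections}

\begin{lem}\label{l-nonvanishing}
Let $X$ be a prime Fano threefold of genus $g\geq 4$. Then $H^1(S,\Omega^1_S(1))\neq 0$ for every smooth $S\in|-K_X|$.
\end{lem}

\begin{proof}
Otherwise $H^1(T_S(-1))=0$ for general $S$, by semicontinuity and Serre duality. The sequence
\[
0\to T_S(-1)\to T_X(-1)|_S\to\MO_S\to 0
\]
then gives a nonzero section of $T_X(-1)|_S$. It lifts to $\cU|_S$, by \eqref{e-U} and $H^1(\MO_S(-1))=0$. The lift is a constant vector $v\in V^*\setminus\{0\}$, so
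\[
S\subset X_v:=\{x\in X\mid v\in\cU_x\}.
\]
The sets $X_v$ are the fibres of the projection to $\P^{g+1}$ of the six-dimensional variety $\{(x,[v])\mid v\in\cU_x\}$. Hence the points $[v]$ with $\dim X_v\geq 2$ form a set of dimension at most $4$. By Lemma \ref{l-2forms} we have $X_v\neq X$, so each $X_v$ contains only finitely many surfaces. The members of $|-K_X|$ that lie in some $X_v$ thus form a family of dimension at most $4$. This is impossible, since $\dim|-K_X|=g+1\geq 5$.
\end{proof}

\begin{thm}\label{t-genus}
The genus of a prime Fano threefold satisfies $3\leq g\leq 12$ and $g\neq 11$.
\end{thm}

\begin{proof}
We have $g\geq 3$ by Lemma \ref{l-basic}. Suppose that $X$ is a prime Fano threefold with $g=11$ or $g\geq 13$. By Corollary \ref{c-lift}, we may assume that $k=\CC$. Take a smooth $S\in|-K_X|$. The class $\MO_S(1)$ is primitive by the Lefschetz hyperplane theorem.

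We recall from \cite[Section 3]{Bea04} why the deformations of the pair $(X,S)$ dominate those of $(S,\MO_S(1))$. The former are controlled by $T_X(-\log S)$, which fits into exact sequences
\begin{gather*}
0\to T_X(-\log S)\to T_X\to\MO_S(1)\to 0,\\
0\to\Omega^2_X\to T_X(-\log S)\to T_S\to 0.
\end{gather*}
We have $H^2(T_X)=0$ by Akizuki--Nakano vanishing, and $H^1(\MO_S(1))=0$. So $H^2(T_X(-\log S))=0$, and the pair is unobstructed. The image of $H^1(T_X(-\log S))$ in the $20$-dimensional space $H^1(T_S)$ has codimension at most $h^2(\Omega^2_X)=1$. Hence the map to the $19$-dimensional deformation space of $(S,\MO_S(1))$ is a submersion.

By Proposition \ref{p-K3} and Theorem \ref{t-K3}(4), the polarised K3 surfaces $(S',L')$ with $H^1(\Omega^1_{S'}(L'))=0$ form a dense Zariski open subset of the moduli space. So there are arbitrarily small deformations $(X',S')$ of $(X,S)$ with $H^1(\Omega^1_{S'}(1))=0$. Such an $X'$ is again a prime Fano threefold, because $H^1(\MO_X(1))=0$ and $\Pic X'=H^2(X',\Z)$. This contradicts Lemma \ref{l-nonvanishing}.
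\end{proof}

\section{Non-existence of Fano blowups}\label{s-blowup}

We now show that the situation below cannot occur. The only input from the previous two sections is the bound $(-K_X)^3\leq 22$.

\begin{nota}\label{n-blowup}
Let $X$ be a prime Fano threefold and let $\sigma\colon Y\to X$ be the blowup of a point or a smooth curve $\Gamma$. Suppose that $L:=-K_Y$ is ample. Put $H:=\sigma^*(-K_X)$, $E:=\Ex(\sigma)$, $c_2:=c_2(Y)$, and
\[
(\epsilon,d):=\begin{cases}(1,\,-K_X\cdot\Gamma)&\text{if $\Gamma$ is a curve,}\\ (2,\,0)&\text{if $\Gamma$ is a point.}\end{cases}
\]
Then $\Pic Y=\Z H\oplus\Z E$, $\epsilon d=d$, and
\[
L=H-\epsilon E,\qquad H^3\leq 22,\qquad H^2\cdot E=0,\qquad H\cdot E^2=-d,\qquad L\cdot c_2=24.
\]
The cone $\NE(Y)$ has two extremal rays, one of which is contracted by $\sigma$. Let $\tau\colon Y\to W$ be the contraction of the other. The divisor $E$ is positive on this second ray, since otherwise $-E$ would be nef. In particular, $\Ex(\tau)\neq E$ if $\tau$ is birational.
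\end{nota}

For an effective divisor $D$ on $Y$, Riemann--Roch applied to $\chi(\MO_D)=\chi(\MO_Y)-\chi(\MO_Y(-D))$ gives
\begin{equation}\label{e-RR}
D\cdot c_2=12\chi(\MO_D)-2D^3+3D^2\cdot L-D\cdot L^2.
\end{equation}
We record the result for the exceptional divisors in Theorem \ref{t-Kollar}. In the first row, the centre of the blowup has genus $\pi$ and anti-canonical degree $m$.
\begin{equation}\label{e-table}
\begin{array}{c|cccc|c}
D&\chi(\MO_D)&D^3&D^2\cdot L&D\cdot L^2&D\cdot c_2\\ \hline
\text{type }E_1&1-\pi&2-2\pi-m&2\pi-2&m+2-2\pi&m\\
(\P^2,\MO(-1))&1&1&-2&4&0\\
(Q,\MO_Q(-1))&1&2&-2&2&0\\
(\P^2,\MO(-2))&1&4&-2&1&-3
\end{array}
\end{equation}
Applied to $\sigma$, this gives $E\cdot c_2=d$. Hence $H\cdot c_2=24+d$, and
\begin{equation}\label{e-c2}
(uH-vE)\cdot c_2=24u-(v-u)d.
\end{equation}

\begin{lem}\label{l-c2}
In the situation of Notation \ref{n-blowup}, we have the following inequalities.
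\begin{enumerate}
\item If $A=uH-vE\in\Pic Y$ is nef and nonzero, then $u\geq 1$ and $A\cdot c_2>18u$.
\item If $D\neq E$ is a prime divisor, then $D\cdot c_2>H\cdot L\cdot D\geq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $uH^3=A\cdot H^2\geq 0$. Also $u\neq 0$, since neither $E$ nor $-E$ is nef. By \eqref{e-c2}, we may assume that $v>u$. From $0\leq A^2\cdot H=u^2H^3-v^2d$ we get
\[
(v-u)d\leq\frac{u(v-u)}{v^2}\,uH^3\leq\frac{uH^3}{4}<6u,
\]
and (1) follows from \eqref{e-c2}.

(2) Write $D\sim uH-vE$. Then $u>0$ and $H\cdot L\cdot D=uH^3-vd$. By \eqref{e-c2},
\[
D\cdot c_2-H\cdot L\cdot D=u(24+d-H^3)>0.
\]
The second inequality holds because $H$ and $L$ are nef.
\end{proof}

\subsection{Not type $E_1$}

\begin{prop}\label{p-notE1}
In the situation of Notation \ref{n-blowup}, $\tau$ is of type $E_1$.
\end{prop}

\begin{proof}
Types $E_2$--$E_5$ are excluded by \eqref{e-table} and Lemma \ref{l-c2}(2).

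Suppose that $\tau$ is of type $D$, and let $A$ be a closed fibre. The generic fibre is a regular projective surface over $K(W)$ with $h^0(\MO)=1$, and it has $h^2(\MO)=0$ because its anti-canonical divisor is ample. By flatness, $\chi(\MO_A)\leq 1$. Then \eqref{e-RR} gives $A\cdot c_2\leq 12$, contrary to Lemma \ref{l-c2}(1).

Suppose that $\tau$ is of type $C$. Let $M$ be an ample divisor on $W$ and put $A:=\tau^*M$. The fibres are conics, so $R\tau_*\MO_Y=\MO_W$ and $\chi(Y,nA)=\chi(W,nM)$ for all $n$. Comparing the coefficients of $n$, we get
\[
A\cdot L^2+A\cdot c_2=-6K_W\cdot M.
\]
By Lemma \ref{l-c2}(1), $-K_W\cdot M>3$ for every ample $M$. As $\rho(W)=1$, the surface $W$ is a del Pezzo surface of Picard number one, that is, $W\simeq\P^2$. Taking $M$ to be a line gives a contradiction.
\end{proof}

\subsection{Type $E_1$}

\begin{thm}\label{t-blowup}
The blowup of a prime Fano threefold at a point or along a smooth curve is not a Fano threefold.
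\end{thm}

\begin{proof}
Otherwise we are in the situation of Notation \ref{n-blowup}. By Proposition \ref{p-notE1}, $\tau$ is the blowup of a smooth curve $B$ on a smooth threefold $W$. Put $D:=\Ex(\tau)$. Since $\Pic Y=\tau^*\Pic W\oplus\Z D$, we have $\Pic W=\Z M$ with $M$ ample. Write $-K_W\sim rM$, and put $A:=\tau^*M$ and $b:=M\cdot B>0$. Then $rA=L+D$, so $r>0$. By \eqref{e-table},
\begin{equation}\label{e-E1}
D\cdot c_2=rb,\qquad A\cdot c_2=\frac{24}{r}+b.
\end{equation}
Let $\ell$ be a fibre of $D\to B$. The $1$-cycle $A\cdot D$ is numerically equivalent to $b\ell$, so $A^2\cdot D=0$ and $A\cdot D^2=-b$.

Put $u:=E\cdot\ell>0$ and $v:=H\cdot\ell$. Since $L\cdot\ell=1$, we have $v=1+\epsilon u$, so $u$ and $v$ are coprime. The class $A$ is primitive and nef, and $A\cdot\ell=0$. Hence
\[
A=uH-vE,\qquad vL=H+\epsilon A.
\]

\noindent\textbf{Step 1.} \emph{$r\geq 2$.}

We have $v\,H\cdot L\cdot D=H^2\cdot D+\epsilon\,H\cdot A\cdot D\geq vb$. By Lemma \ref{l-c2}(2),
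\[
rb=D\cdot c_2>H\cdot L\cdot D\geq b.
\]

\noindent\textbf{Step 2.} \emph{$\Gamma$ is a curve and $A=H-2E$.}

By Step 1 and Theorem \ref{t-known}(3), we have $r^2M^3\leq 20$. Since $0<A\cdot L^2=A\cdot(rA-D)^2=r^2M^3-b$, we get $b<20$. Lemma \ref{l-c2}(1) and \eqref{e-E1} now give
\[
18u<A\cdot c_2<12+20,
\]
so $u=1$. If $\Gamma$ were a point, the nef divisor $A=H-3E$ would satisfy $A^3=H^3-27<0$. Hence $\epsilon=1$ and $v=2$.

\medskip
\noindent\textbf{Step 3.} \emph{$r(2r-1)M^3=48$.}

By Step 2, $H=2L-A=(2r-1)A-2D$ and $E=L-A=(r-1)A-D$. We compute two intersection numbers, first in the basis $H,E$ and then in the basis $A,D$:
\[
2d=A\cdot H\cdot E=(2r-1)(r-1)M^3-2b,\qquad 24-d=A\cdot c_2=\frac{24}{r}+b.
\]
Eliminating $b+d$ and dividing by $r-1$ proves Step 3.

\medskip
The odd number $2r-1\geq 3$ divides $48$, so $r=2$ and $M^3=8$. This contradicts Theorem \ref{t-known}(3).
\end{proof}

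\begin{thebibliography}{MM83b}

\bibitem[Bea04]{Bea04} A.~Beauville, \emph{Fano threefolds and K3 surfaces}, The Fano Conference, Univ.\ Torino, 2004; arXiv:math/0211313.

\bibitem[CLM93]{CLM93} C.~Ciliberto, A.~F.~Lopez and R.~Miranda, \emph{Projective degenerations of K3 surfaces, Gaussian maps, and Fano threefolds}, Invent.\ Math.\ \textbf{114} (1993).

\bibitem[EV92]{EV92} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar \textbf{20}, Birkh\"auser, 1992.

\bibitem[GJ18]{GJ18} F.~Gounelas and A.~Javanpeykar, \emph{Invariants of Fano varieties in families}, Mosc.\ Math.\ J.\ \textbf{18} (2018); arXiv:1703.05735.

\bibitem[Huy16]{Huy16} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ.\ Press, 2016.

\bibitem[Isk78]{Isk78} V.~A.~Iskovskikh, \emph{Fano threefolds II}, Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ \textbf{42} (1978).

\bibitem[Kaw21]{Kaw21} T.~Kawakami, \emph{On Kawamata--Viehweg type vanishing for three dimensional Mori fiber spaces in positive characteristic}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{374} (2021).

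\bibitem[KT]{KT} T.~Kawakami and H.~Tanaka, \emph{Liftability and vanishing theorems for Fano threefolds in positive characteristic I}, arXiv:2503.10236.

\bibitem[Kol91]{Kol91} J.~Koll\'ar, \emph{Extremal rays on smooth threefolds}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) \textbf{24} (1991).

\bibitem[Meg98]{Meg98} G.~Megyesi, \emph{Fano threefolds in positive characteristic}, J.\ Algebraic Geom.\ \textbf{7} (1998).

\bibitem[MM83a]{MM83a} S.~Mori and S.~Mukai, \emph{The uniruledness of the moduli space of curves of genus $11$}, Lecture Notes in Math.\ \textbf{1016}, Springer, 1983.

\bibitem[MM83b]{MM83b} S.~Mori and S.~Mukai, \emph{On Fano $3$-folds with $B_2\geq 2$}, Adv.\ Stud.\ Pure Math.\ \textbf{1}, 1983.

\bibitem[Mor84]{Mor84} D.~R.~Morrison, \emph{On K3 surfaces with large Picard number}, Invent.\ Math.\ \textbf{75} (1984).

\bibitem[Muk92]{Muk92} S.~Mukai, \emph{Fano $3$-folds}, Complex projective geometry, London Math.\ Soc.\ Lecture Note Ser.\ \textbf{179}, 1992, 255--263.

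\bibitem[MD]{Muk26} J.~Mukherjee, \emph{Extendability of general prime K3 surfaces without Gaussian maps and classification of prime Fano threefolds}, with an appendix written jointly with A.~Deopurkar, arXiv:2611.10426.

\bibitem[SD74]{SD74} B.~Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer.\ J.\ Math.\ \textbf{96} (1974).

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math.\ \textbf{224}, Springer, 1971.

\bibitem[SB97]{SB97} N.~I.~Shepherd-Barron, \emph{Fano threefolds in positive characteristic}, Compositio Math.\ \textbf{105} (1997).

\bibitem[Sho79]{Sho79} V.~V.~Shokurov, \emph{The existence of a line on Fano varieties}, Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ \textbf{43} (1979).

\bibitem[Tak89]{Tak89} K.~Takeuchi, \emph{Some birational maps of Fano $3$-folds}, Compositio Math.\ \textbf{71} (1989).

\bibitem[TanI]{TanI} H.~Tanaka, \emph{Fano threefolds in positive characteristic I}, arXiv:2308.08121.

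\bibitem[TanII]{TanII} H.~Tanaka, \emph{Fano threefolds in positive characteristic II}, arXiv:2308.08122.

\bibitem[Tot]{Tot} B.~Totaro, \emph{Bott vanishing for algebraic surfaces}, arXiv:1812.10516.

\end{thebibliography}

\end{document}
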